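# A short proof of the mean field theorem for coalescing random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira proved that, under suitable mixing conditions, the full coalescence time of random walks on a finite set is close in Wasserstein distance to that of Kingman's coalescent. We give a short, self-contained proof of both his theorem for transitive reversible chains and his theorem for general chains. It rests on one application of Dynkin's formula and one second moment estimate. It also improves the error exponent, removes reversibility from the transitive theorem, and gives the optimal power of $\log|V|$ in the general condition.

## 1. Results

Consider a continuous-time Markov chain on a finite set $V$, $|V|\ge2$, with rates $q(x,y)$, transition kernel $P_t$ and a unique stationary law $\pi$. It is *transitive* if the permutations of $V$ preserving $q$ act transitively. With $\|\cdot\|$ denoting total variation distance, put
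$$d(t)=\max_x\|P_t(x,\cdot)-\pi\|,\qquad T=\min\{t:d(t)\le 1/4\}.$$
Let $M$ be the first meeting time of two independent walks, and let $m=\mathbb E_{\pi,\pi}M$. Write $q_{\max}=\max_x\sum_{y\ne x}q(x,y)$ and $\pi_{\max}=\max_x\pi(x)$, and set
$$\rho=T/m,\qquad \alpha=(1+q_{\max}T)\,\pi_{\max}.$$

Start coalescing walks from all points of $V$. Let $C_\ell$ be the first time at most $\ell$ particles remain, so that $C_1$ is the full coalescence time. Its mean field counterpart is
$$S_\ell=\sum_{r>\ell}Z_r,$$
where the $Z_r$ are independent exponential variables with rates $\lambda_r=\binom r2$. Note that $\mathbb ES_\ell=2/\ell$.

The Wasserstein distance $d_W(X,Y)$ is the supremum of $|\mathbb Ef(X)-\mathbb Ef(Y)|$ over 1-Lipschitz $f$. The symbol $\lesssim$ hides only universal constants.

### Previous results

Mean field behavior was proved for tori by Cox [4] and for random regular graphs by Cooper, Frieze and Radzik [3]. The general results are Theorems 1.1 and 1.2 of Oliveira [10]:
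$$d_W(C_1/m,S_1)\lesssim\big(\rho\log(1/\rho)\big)^{1/6}\quad\text{for transitive reversible chains,}\tag{A}$$
$$d_W(C_1/m,S_1)\lesssim\big(\alpha\log(1/\alpha)\log^4|V|\big)^{1/6}\quad\text{for all chains.}\tag{B}$$
These concern the regime where $\rho$ (respectively $\alpha$) and the right-hand side are below a universal constant.

Hermon [5] deduced from (A) the conjecture of Aldous and Fill, in which the relaxation time replaces $T$. Beltrán, Chavez and Landim [1] gave a martingale-problem proof for tori, using estimates from [4]. Hermon, Li, Yao and Zhang [6] analyzed the particle density at early times for symmetric rates. I know of no proof of (A) or (B) other than the original one.

### What is new

We use a single parameter, the probability of meeting a stationary walker before mixing:
$$\beta=\max_x\mathbb P_{x,\pi}(M\le T).$$
Put $\delta=0$ if the chain is transitive, and $\delta=\beta\log|V|$ otherwise.

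**Theorem 1.** *If $\beta$ is below a universal constant, then for every $\ell\ge1$,*
$$d_W(C_\ell/m,S_\ell)\lesssim\beta^{1/5}\log(1/\beta)+\delta .$$

**Corollary 2.** *For every $\ell\ge1$, and for $\rho$ (respectively $\alpha$) below a universal constant,*
$$d_W(C_\ell/m,S_\ell)\lesssim\rho^{1/5}\log(1/\rho)\quad\text{for transitive chains, reversible or not,}$$
$$d_W(C_\ell/m,S_\ell)\lesssim\alpha^{1/5}\log(1/\alpha)+\alpha\log|V|\quad\text{for all chains.}$$
*In particular (A) and (B) hold, and the same bounds apply to $|\mathbb EC_1/m-2|$.*

The main contribution is the proof. As in [4, 10], we first treat $k$ stationary walkers and then show that the reduction to $k$ particles is fast. Both steps are done differently.

* For the first step, [10] develops exponential approximations for hitting times from nonstationary starts, a quantile theorem for unions of sets, and correlation bounds, and then inducts over collisions. All of this is replaced by the exact identity (7).
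* For the second step, [10] uses the separate paper [9] for (A) and a union bound for (B). Here one recursion, (8), covers both cases.

We use only textbook tools: the strong Markov property, Dynkin's formula, the inequality $d(jT)\le2^{-j}$ for integers $j\ge1$ [8, Chapter 4], and the Paley–Zygmund inequality
$$\mathbb P(W\ge\mathbb EW/2)\ge(\mathbb EW)^2/(4\,\mathbb EW^2)\qquad(W\ge0).$$

Several ideas are borrowed. Section 3 is an instance of the perturbed test function method (see [7]), combined with the Stein equation for the exponential law (see [11]). Contracting the density over successive time intervals goes back to Bramson and Griffeath [2], and moments of cluster sizes are central in [2, 6]. From [10] we take the observation that a third stationary walker is still stationary when two others meet, and the comparison strategy of Section 5.

### Two constructions

Coalescing walks have two standard constructions, which give the same Markov chain of occupied sets.

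In the *deletion construction*, we run labelled independent walks. When two survivors meet, we delete the one with the larger label.

In the *flow construction*, each ordered pair $(x,y)$ carries a Poisson clock of rate $q(x,y)$. When it rings, all particles at $x$ move to $y$. Let $\Phi_{u,v}(x)$ be the position at time $v$ of a particle that is at $x$ at time $u$. For nonempty $B\subset V$, put
$$C_\ell(B)=\inf\{t:|\Phi_{0,t}(B)|\le\ell\}.$$
This is increasing in $B$, and $C_\ell=C_\ell(V)$.

## 2. Two walkers

Let $h(x,y)=\mathbb E_{x,y}M$. This is finite because both walks converge to $\pi$. Theorem 1 is invariant under rescaling time, so **in Sections 2–5 we assume $\max h=1$**. Markov's inequality and the Markov property then give
$$\mathbb P_{x,y}(M>t)\le2^{-\lfloor t/2\rfloor}.\tag{1}$$
Define
$$g=1-h,\qquad p(t)=\mathbb P_{\pi,\pi}(M\le t),\qquad p^*(t)=\max_x\mathbb P_{x,\pi}(M\le t),$$
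$$j=\lceil\log_2(1/\beta)\rceil,\qquad s=jT,\qquad\varepsilon=10j\beta .$$
Thus $d(s)\le\beta$. We take $\beta$ small enough that $\varepsilon\le1/2$, which implies $\beta<1/6$.

**Lemma 3.** *We have*
$$p(t)\ge t/6\ \text{ for }0<t\le1,\qquad\text{and}\qquad T\le6\beta;\tag{2}$$
$$p^*(t)\le3p(t)\ \text{ for }6\beta\le t\le1;\tag{3}$$
$$\sum_y\pi(y)g(x,y)\le\varepsilon\ \text{ for every }x.\tag{4}$$

*Proof.* Both $p$ and $p^*$ are subadditive: split the time interval in two and use that a stationary walker stays stationary.

By (1), for $0<t\le1$,
$$\tfrac12\le p(2)\le\lceil2/t\rceil\,p(t)\le 3p(t)/t.$$
Since $p(T)\le\beta<1/6\le p(1)$, we get $T<1$ and then $T\le6\beta$. This proves (2).

The function $x\mapsto\mathbb P_{x,\pi}(M\le t)$ takes values in $[0,p^*(t)]$ and has $\pi$-mean $p(t)$. Splitting at time $T$ gives
$$p^*(t)\le p^*(T+t)\le\beta+p(t)+\tfrac14p^*(t).$$
For $6\beta\le t\le1$ we have $\beta\le p(t)$ by (2), and (3) follows.

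For independent walks $X,Y$ started at any $x,y$,
$$h(x,y)\le s+\mathbb E\,h(X_s,Y_s)\le s+m+2\beta .$$
Maximizing gives $m\ge1-s-2\beta$. Using $p^*(s)\le j\beta$ and $s\le 6j\beta$, we obtain
$$\mathbb E_{x,\pi}M\ge\mathbb E_{x,\pi}[h(X_s,Y_s);\,M>s]\ge m-\beta-j\beta\ge1-\varepsilon .$$
This is (4). ∎

## 3. A fixed number of stationary walkers

The function $g$ is symmetric, takes values in $[0,1]$, and equals $1$ on the diagonal. If $L$ is the generator of two independent walks, first-step analysis of $h$ gives
$$Lg=1\quad\text{off the diagonal.}\tag{5}$$
So the sum of $g$ over all pairs among $r$ distinct particles has drift exactly $\binom r2$, which is Kingman's rate.

**Proposition 4.** *Let $k\ge2$, and let $U$ be the set of values of $k$ independent samples from $\pi$, independent of the flow. For every $\ell\ge1$,*
$$d_W(C_\ell(U),S_\ell)\lesssim k^4\varepsilon+1/k .$$

*Proof.* If $\ell\ge k$, then $C_\ell(U)=0$ and $\mathbb ES_\ell\le2/k$. So assume $\ell<k$.

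**The stages.** Let $X^1,\dots,X^k$ be independent stationary walks, defined for all time. For a pair $e=\{a,b\}$ of labels, let $M_e$ be their first meeting time and put $g_e(t)=g(X^a_t,X^b_t)$. For deterministic $t$ and distinct pairs $e,e'$,
$$\mathbb E\,g_e(t)\le\varepsilon,\qquad \mathbb E\,g_e(M_{e'})\le\varepsilon.\tag{6}$$
The first bound is immediate from (4). For the second, name the labels so that $b\notin e'$. Conditionally on all the other walks, $X^b_{M_{e'}}$ has law $\pi$, so (4) applies again.

We delete walkers one at a time, starting with $\sigma_k=0$. When $r$ walkers survive, let $\mathcal P_r$ be the set of their $\lambda_r$ pairs. Let $e_r\in\mathcal P_r$ minimize $M_e$, breaking ties by a fixed order. At time $\sigma_{r-1}=M_{e_r}$, delete the larger label of $e_r$.

Then $\sigma_k\le\dots\le\sigma_1$ are integrable stopping times, $\mathcal P_r$ is known at time $\sigma_r$, and $\sigma_\ell$ has the law of $C_\ell(U)$. Put
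$$G_r(t)=\sum_{e\in\mathcal P_r}g_e(t).$$

**The identity.** Let $f$ be 1-Lipschitz. By uniform approximation we may assume $f\in C^1$. Define
$$F_\ell=f,\qquad F_r(t)=\mathbb EF_{r-1}(t+Z_r),\qquad D_r=F_r-F_{r-1}\qquad(\ell<r\le k).$$
Each $F_r$ is 1-Lipschitz. Differentiating $F_r(t)=\int_t^\infty\lambda_re^{-\lambda_r(u-t)}F_{r-1}(u)\,du$ gives $F_r'=\lambda_rD_r$. Hence
$$|D_r|\le1/\lambda_r,\qquad|D_r'|\le2 .$$

On $[\sigma_r,\sigma_{r-1})$ the survivors occupy distinct states. By (5), the process $D_r(t)G_r(t)$ has drift
$$\lambda_rD_r+D_r'G_r=F_r'+D_r'G_r$$
there. Both the process and its drift are bounded, so Dynkin's formula gives
$$\mathbb E\big[(D_rG_r)(\sigma_{r-1})-(D_rG_r)(\sigma_r)\big]=\mathbb E\Big[F_r(\sigma_{r-1})-F_r(\sigma_r)+\int_{\sigma_r}^{\sigma_{r-1}}D_r'G_r\,dt\Big].$$
Substituting $F_r=F_{r-1}+D_r$ at time $\sigma_{r-1}$, we get
$$\begin{aligned}&\mathbb EF_{r-1}(\sigma_{r-1})-\mathbb EF_r(\sigma_r)\\&\quad=\mathbb E\Big[D_r(\sigma_{r-1})\big(G_r(\sigma_{r-1})-1\big)-D_r(\sigma_r)G_r(\sigma_r)-\int_{\sigma_r}^{\sigma_{r-1}}D_r'G_r\,dt\Big].\end{aligned}\tag{7}$$

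**The error terms.** Let
$$R=\sum_eg_e(0)+\sum_{e}\sum_{e'\ne e}g_e(M_{e'}),$$
where $e,e'$ range over all pairs of labels. There are $\lambda_k^2$ terms, so $\mathbb ER\le\lambda_k^2\varepsilon$ by (6).

The colliding pair $e_r$ contributes exactly $1$ to $G_r(\sigma_{r-1})$, so $0\le G_r(\sigma_{r-1})-1\le R$. Also $0\le G_r(\sigma_r)\le R$, because $\sigma_k=0$, while for $r<k$ we have $\sigma_r=M_{e_{r+1}}$ with $e_{r+1}\notin\mathcal P_r$.

Now sum (7) over $\ell<r\le k$. The left side telescopes. On the right, use $\sum_{r\ge2}1/\lambda_r=2$ and the fact that $\sigma_{r-1}\le M_e$ for $e\in\mathcal P_r$. This gives
$$\big|\mathbb Ef(\sigma_\ell)-\mathbb Ef(Z_{\ell+1}+\dots+Z_k)\big|\le4\,\mathbb ER+2\sum_e\int_0^\infty\mathbb E[g_e(t);\,M_e>t]\,dt .$$
Bound the integrand by (6) for $t\le2k$ and by (1) for $t>2k$. The right side is then at most
$$k^4\varepsilon+k^2\big(2k\varepsilon+2^{2-k}\big)\lesssim k^4\varepsilon+1/k .$$
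Finally, replacing $Z_{\ell+1}+\dots+Z_k$ by $S_\ell$ costs at most $\mathbb ES_k=2/k$. ∎

## 4. Reduction to $k$ particles

**Proposition 5.** *For $k\ge2$, we have $\mathbb EC_k\lesssim\delta+(\log k)/k$.*

*Proof.* Let $\xi_t=\Phi_{0,t}(V)$ and $n(t)=\mathbb E|\xi_t|$, a nonincreasing function. Put $\theta=0$ in the transitive case and $\theta=42\beta$ otherwise. We first prove that
$$n(u+\theta+t)\le0.99\,n(u)+12/t\qquad(u\ge0,\ 0<t\le1).\tag{8}$$

**Spreading out the particles.** We choose times $v,w$ and a probability measure $\mu$ such that
$$\mathbb P(x\in\xi_v)\le n(u)\mu(x)\ \text{ for all }x,\qquad\|\mu-\pi\|\le\tfrac1{64},\qquad p^*(w)\le3p(w).$$

In the transitive case take $v=u$, $w=t$ and $\mu=\pi$. The three properties hold by symmetry, since $\pi$ is uniform and $p^*=p$.

In general take
$$v=u+6T,\qquad w=\max(t,6\beta),\qquad\mu=\sum_y\frac{\mathbb P(y\in\xi_u)}{n(u)}\,P_{6T}(y,\cdot).$$
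The three properties follow from a union bound, from $d(6T)\le2^{-6}$, and from (3), respectively.

In both cases, (2) gives $v+w\le u+\theta+t$ and $p(w)\ge t/6$.

**The second moment.** The nonempty fibers $A$ of the map $\Phi_{v,v+w}$ form a random partition of $V$, independent of $\xi_v$. The number of fibers that meet $\xi_v$ is $|\xi_{v+w}|$.

Let $W$ be the $\pi$-mass of the fiber containing an independent sample from $\pi$. Conditioning on the partition gives
$$\begin{aligned}n(v+w)&\le\mathbb E\sum_A\min\{1,\,n(u)\mu(A)\}\\&\le\frac{n(u)}{64}+\mathbb E\sum_A\min\{1,\,n(u)\pi(A)\}\\&=\frac{n(u)}{64}+\mathbb E\min\{1/W,\,n(u)\}.\end{aligned}$$

We have $\mathbb EW=p(w)$, and $\mathbb EW^2$ is the probability that three stationary walkers all coalesce by time $w$. In the deletion construction, this event requires one of the three pairs to meet by time $w$, and its survivor to meet the third walker within a further time $w$. At the meeting time of a specified pair, the third independent walk has law $\pi$ and is independent of that pair. The strong Markov property gives
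$$\mathbb EW^2\le3\,p(w)\,p^*(w)\le9\,p(w)^2 .$$
By Paley–Zygmund, $\mathbb P(W\ge p(w)/2)\ge1/36$. Therefore
$$n(v+w)\le\Big(\frac1{64}+\frac{35}{36}\Big)n(u)+\frac2{p(w)}\le0.99\,n(u)+\frac{12}t,$$
which proves (8).

**Iteration.** Let $J=\lceil100\log|V|\rceil$ and $u_0=J\theta$, so that $u_0\lesssim\delta$. Starting from $u=0$, apply (8) with $0.995^i\,t$ in place of $t$, successively for $i=J-1,\dots,0$. These steps take total time at most $u_0+200t$, so
$$n(u_0+200t)\le0.99^J|V|+\frac{12}t\sum_{i\ge0}\Big(\frac{0.99}{0.995}\Big)^i\lesssim\frac1t .$$
Hence $n(u_0+t)\lesssim1/t$ for $0<t\le1$.

Fix one of the particles present at a time $u$. Each other particle merges with it in expected time at most $1$, so
$$\int_u^\infty(n(t)-1)\,dt\le n(u).$$
Markov's inequality gives $\mathbb P(C_k>t)\le(n(t)-1)/k$. Integrating from $u_0+1/k$ onward, we conclude that
$$\mathbb EC_k\le u_0+\frac1k+\frac1k\Big(\int_{1/k}^1n(u_0+t)\,dt+n(u_0+1)\Big)\lesssim\delta+\frac{\log k}k.\qquad∎$$

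## 5. Proof of Theorem 1

Let $k\ge2$, take $U$ as in Proposition 4, and put $c(B)=\mathbb EC_\ell(B)$. The function $c$ is increasing. Also $0\le c(B)\le|B|$, since every particle merges with a fixed one in expected time at most $1$.

Suppose $|B|\le k$. Start independent walks $X^1,\dots,X^k$ from the points of $B$, with repetitions if needed. In the deletion construction, the occupied set at time $s$ is contained in $\{X^1_s,\dots,X^k_s\}$. The joint law of these positions is within $k\beta$ of $\pi^{\otimes k}$. Hence
$$c(B)\le s+\mathbb E\,c(\{X^1_s,\dots,X^k_s\})\le s+\mathbb E\,c(U)+k^2\beta .$$

The strong Markov property at $C_k$ gives $c(V)\le\mathbb EC_k+\max_{|B|\le k}c(B)$. Since $C_\ell(U)\le C_\ell$ in the flow construction,
$$d_W(C_\ell,C_\ell(U))\le c(V)-\mathbb E\,c(U)\le\mathbb EC_k+s+k^2\beta .$$
Using $s,\beta\le\varepsilon$ and Propositions 4 and 5, we obtain
$$d_W(C_\ell,S_\ell)\lesssim k^4\varepsilon+\frac{\log k}k+\delta .$$
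Take $k=\lceil\beta^{-1/5}\rceil$. Since $\varepsilon\lesssim\beta\log(1/\beta)$, the right side is $\lesssim\beta^{1/5}\log(1/\beta)+\delta$.

Finally, (4) gives $\frac12\le1-\varepsilon\le m\le1$. Therefore
$$d_W(C_\ell/m,S_\ell)\le\frac{d_W(C_\ell,S_\ell)+(1-m)\,\mathbb ES_\ell}m\le2\,d_W(C_\ell,S_\ell)+4\varepsilon.\qquad∎$$

## 6. Proof of Corollary 2

The function $x^{1/5}\log(1/x)$ is increasing near $0$. So the two displayed bounds follow from Theorem 1 and the next two inequalities.

**For every chain, $\beta\le2\alpha$.** This is essentially [10, Proposition 4.3], and we include a proof. Let $X$ start at $x$, and let $Y$ be stationary and independent of $X$. They coincide at time $0$ with probability at most $\pi_{\max}$. Given $X_t=z$, the expected rate at which the pair jumps onto the diagonal is
$$\sum_{y\ne z}\pi(y)\big(q(z,y)+q(y,z)\big)=\sum_{y\ne z}\big(\pi(y)+\pi(z)\big)q(z,y)\le2q_{\max}\pi_{\max},$$
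where the equality is stationarity of $\pi$. Hence $\beta\le(1+2q_{\max}T)\pi_{\max}\le2\alpha$.

**For transitive chains, $\beta\le4\rho$.** The function $\phi(x,y)=\mathbb P_{x,y}(M\le T)$ is symmetric, and by transitivity $\sum_y\pi(y)\phi(x,y)=\beta$ for every $x$. Fix $x_0,y_0$ and put
$$a(x)=\min\{1,\,P_T(x_0,x)/\pi(x)\},\qquad b(y)=\min\{1,\,P_T(y_0,y)/\pi(y)\}.$$
Both functions have $\pi$-mean at least $3/4$. Since $ab\ge a+b-1$ on $[0,1]^2$,
$$\mathbb P_{x_0,y_0}(M\le2T)\ge\sum_{x,y}\pi(x)\pi(y)\big(a(x)+b(y)-1\big)\phi(x,y)\ge\beta/2 .$$
This holds from every starting pair, so $m\le4T/\beta$.

**Deduction of (A) and (B).** For small $x$ we have $x^{1/5}\log(1/x)\lesssim x^{1/6}$. This gives (A) and handles the first term for (B).

For the second term, let $\Lambda=\alpha\log(1/\alpha)\log^4|V|$. In the regime of (B), we have $\Lambda\le1$ and $|V|\ge1/\alpha\ge e$. Hence $\alpha\log|V|\le\Lambda\le\Lambda^{1/6}$.

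The statement about $\mathbb EC_1$ follows by taking $f(t)=t$. ∎

## 7. Two complements

**The voter model.** Give the voters i.i.d. opinions with a nondegenerate law. Independently of everything else, let $\kappa$ be the length of the initial constant run in an i.i.d. sequence with that law. By the usual duality, the consensus time $\tau$ satisfies
$$\mathbb P(\tau\le t)=\mathbb P(|\xi_t|\le\kappa)=\mathbb P(C_\kappa\le t).$$
Our bounds are uniform in $\ell$. Conditioning on $\kappa$ shows that they also hold for $d_W(\tau/m,S_\kappa)$, which recovers Theorem 1.3 of [10].

**The condition $\alpha\log|V|\to0$ is optimal.** By Corollary 2, this condition implies $d_W(C_1/m,S_1)\to0$. No fixed positive upper bound on $\alpha\log|V|$ suffices, even when $\alpha\to0$.

To see this, fix $\eta>0$. Let $V$ consist of $N$ core states and $\lceil e^{\eta N}\rceil$ other states. At rate $1$, a walker moves to a uniformly chosen core state. Then $\pi$ is uniform on the core, and
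$$T=\log4,\qquad m=\frac{N-1}2,\qquad\alpha=\frac{1+\log4}N .$$
So $\alpha\log|V|\to(1+\log4)\eta$ as $N\to\infty$.

Full coalescence requires every non-core state to be vacated. The time this takes is a maximum of $\lceil e^{\eta N}\rceil$ independent unit exponentials, which is $(\eta+o(1))N$ in probability. Thus $\mathbb P(C_1/m<\eta)\to0$, whereas $\mathbb P(S_1<\eta)>0$.

We do not claim that the exponent $1/5$ is optimal.
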